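\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{ques}[lem]{Question}
\newtheorem{fact}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}
\newtheorem{claim}{Claim}[section]
\newenvironment{pf}[1]{\par\noindent\emph{\textbf{Proof of #1}.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Chromatic profiles of odd cycles: short cycles and many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A problem of Erd\H{o}s and Simonovits asks for the chromatic profile $\delta_\chi(F,r)$, the infimum of those $\alpha$ for which all large $n$-vertex $F$-free graphs of minimum degree at least $\alpha n$ are $r$-colorable. Yan, Peng and Yuan proved that for $r\ge3$, $k\ge 3r+4$ and $n\ge108(r+1)^rk$, every $n$-vertex $C_{2k+1}$-free graph of minimum degree at least $\frac{n}{2r+2}$ is $r$-colorable, with a single exception. We prove the same conclusion for all $r\ge3$ and all $k\ge4$, with no relation between $k$ and $r$ and with a polynomial bound on $n$. We also prove a stability version. It follows that for $k\ge4$ and $r\ge3$, the equality $\delta_\chi(C_{2k+1},r)=\frac1{2r+2}$ holds if and only if $r\le 2k-1$. In this whole range our bound on $n$ is $O(kr)$, which is optimal up to an absolute constant. The conclusion is false for $k\le2$, so only the cycle $C_7$ remains undecided. As a further consequence, the homomorphism threshold of $C_{2k+1}$ is at most $\frac{2}{8k+5}$ for $k\ge4$, about half of a recent bound of Wang, Wang and Xu.
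\end{abstract}

\section{Introduction}

We write $\delta(G)$ and $\chi(G)$ for the minimum degree and the chromatic number of a graph $G$. The complete graph and the cycle on $t$ vertices are $K_t$ and $C_t$. The \emph{length} of a path, cycle or walk is its number of edges, counted with repetition. A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$.

Forbidding a cycle does not by itself bound the chromatic number, but a large minimum degree changes the picture. For instance, by a theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, an $n$-vertex triangle-free graph with $\delta(G)>2n/5$ is bipartite. This led to the following problem.

\begin{ques}[Erd\H{o}s and Simonovits \cite{ES}]
Given a graph $F$ and an integer $r$, which minimum degree forces an $n$-vertex $F$-free graph to be $r$-colorable?
\end{ques}

\begin{defi}
The chromatic profile $\delta_\chi(F,r)$ is the infimum of all $\alpha$ such that, for all sufficiently large $n$, every $n$-vertex $F$-free graph $G$ with $\delta(G)\ge\alpha n$ has $\chi(G)\le r$.
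\end{defi}

The profile of the triangle is known completely. It is $\frac25$ for $r=2$ \cite{AES}, $\frac{10}{29}$ for $r=3$ (H\"aggkvist \cite{Hag} and Jin \cite{Jin}), and $\frac13$ for $r\ge4$ (Brandt and Thomass\'e \cite{BT}). For longer odd cycles and two colors, H\"aggkvist \cite{Hag} and Yuan and Peng \cite{YP} showed that $\delta_\chi(C_{2k+1},2)=\max\{\frac16,\frac2{2k+3}\}$. B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk and Skokan \cite{BFMPS} studied three colors when all short odd cycles are forbidden. For $k\ge2$ and general $r$, results of Ma \cite{Ma} and Thomassen \cite{Tho} give, as recorded in \cite{YPY},
\begin{equation}\label{eq:old}
\Omega\big((r+1)^{-8(k+1)}\big)\le\delta_\chi(C_{2k+1},r)\le O(k/r).
\end{equation}

Exact values with $k\ge2$ and $r\ge3$ were first obtained by Yan, Peng and Yuan. When $2r+2$ divides $n$, let $G_{r+1}$ be the $n$-vertex graph consisting of a clique $K_{r+1}$ and $r+1$ disjoint copies of $K_{\frac n{2r+2},\frac n{2r+2}}$, each containing exactly one vertex of the clique.

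\begin{thm}[Yan, Peng and Yuan \cite{YPY}]\label{thm:YPY}
Suppose that $r\ge3$, $k\ge3r+4$ and $n\ge108(r+1)^rk$. Then every $n$-vertex $C_{2k+1}$-free graph $G\ne G_{r+1}$ with $\delta(G)\ge\frac n{2r+2}$ is $r$-colorable. Hence $\delta_\chi(C_{2k+1},r)=\frac1{2r+2}$ for these $r$ and $k$.
\end{thm}

They asked whether $G_{r+1}$ is extremal for more pairs $(k,r)$, and for better conditions on $k$ and $n$. Note that $G_{r+1}$ is $C_{2k+1}$-free exactly when $r\le2k-1$. For the remaining values of $r$, the following bound was proved recently.

\begin{thm}[Wang, Wang and Xu \cite{WWX}]\label{thm:WWX}
If $k\ge2$ and $r\ge2k$, then $\delta_\chi(C_{2k+1},r)\le\frac{4k}{4k(2k+1)+1}$.
\end{thm}

To our knowledge, no exact value was previously known when $r\ge3$ and $2\le k<3r+4$.

\section{Main results and ideas of the proof}

We show that the condition $k\ge3r+4$ in Theorem \ref{thm:YPY} can be replaced by $k\ge4$, and that the exponential bound on $n$ is unnecessary.

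\begin{thm}\label{main}
Let $r\ge3$, $k\ge4$ and $n\ge50(r+1)(k+100r)$ be integers. If $k=4$, assume also that $n\ge360(r+1)^3$. If $G$ is an $n$-vertex $C_{2k+1}$-free graph with
$$\delta(G)\ge\frac n{2r+2},$$
then $\chi(G)\le r$ or $G=G_{r+1}$.
\end{thm}

This contains Theorem \ref{thm:YPY}, since $k\ge3r+4$ implies $50(k+100r)\le1728k\le108(r+1)^{r-1}k$.

The shape of $G_{r+1}$ persists below the threshold. Let $\mathcal G_{r+1}$ be the family of graphs obtained from $r+1$ disjoint bipartite graphs by choosing one vertex in each and adding all edges between the chosen vertices.

\begin{thm}\label{main2}
Let $r\ge3$, $k\ge4$ and $n\ge50(r+1)(k+100r)$ be integers. If $G$ is an $n$-vertex $C_{2k+1}$-free graph with
$$\delta(G)\ge\frac{2n}{4r+5}+140(r+1),$$
then $\chi(G)\le r$ or $G\in\mathcal G_{r+1}$.
\end{thm}

For $r\le2k-1$, the graph $G_{r+1}$ shows that $\delta_\chi(C_{2k+1},r)\ge\frac1{2r+2}$. For $r\ge2k$, every member of $\mathcal G_{r+1}$ contains $C_{2k+1}$. So the two theorems tell us exactly when the value $\frac1{2r+2}$ occurs.

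\begin{cor}\label{cor:profile}
Let $k\ge4$ and $r\ge3$. Then
$$\delta_\chi(C_{2k+1},r)=\frac1{2r+2}\ \text{ if } r\le2k-1,\qquad
\delta_\chi(C_{2k+1},r)\le\frac2{4r+5}<\frac1{2r+2}\ \text{ if } r\ge2k.$$
\end{cor}

\begin{cor}
Let $r\ge3$ and $n\ge360(r+1)^3$. An $n$-vertex graph $G\ne G_{r+1}$ with $\chi(G)>r$ and $\delta(G)\ge\frac n{2r+2}$ contains $C_{2k+1}$ whenever $4\le k\le\frac n{50(r+1)}-100r$.
\end{cor}

The homomorphism threshold $\delta_{\hom}(F)$ is the infimum of all $\alpha$ such that the large $n$-vertex $F$-free graphs with minimum degree at least $\alpha n$ admit homomorphisms to $F$-free graphs of bounded order. Ebsen and Schacht \cite{EbS} proved that $\delta_{\hom}(C_{2k+1})\le\frac1{2k+1}$, and Wang, Wang and Xu \cite{WWX} lowered this to the value in Theorem \ref{thm:WWX}. Using the $C_{2k+1}$-free target $K_{2k}$ as they do, we obtain the following from Corollary \ref{cor:profile}.

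\begin{cor}
$\delta_{\hom}(C_{2k+1})\le\frac2{8k+5}$ for every $k\ge4$.
\end{cor}

The hypotheses of Theorem \ref{main} are close to best possible. The theorem fails for every $r\ge3$ if $k=1$ (see Section 1) or $k=2$ (see Proposition \ref{prop:C5}). We do not settle $k=3$. As for $n$, let $r\le2k-1$. The extra assumption for $k=4$ is then automatic, and the theorem applies whenever $n\ge13400kr$. On the other hand, $2r$ disjoint copies of $K_{2k}$ form a $C_{2k+1}$-free graph on $n=4kr$ vertices with minimum degree $2k-1\ge\frac n{2r+2}$ and chromatic number $2k>r$. Thus $kr$ is the correct order of magnitude.

The proof in \cite{YPY} enlarges a small subgraph, called a strong $2k$-core, by paths whose length may be proportional to $r$. This is why it needs $k$ to be large compared with $r$. Our coloring arguments use only a local condition on closed walks of length at most $11$. They rest on the following notions.

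\begin{defi}
Fix a graph $G$ and $\ell\in\{9,11\}$. An edge is \emph{bad} if it lies on an odd cycle of length at most $\ell$, and \emph{good} otherwise. A walk is \emph{good} if all its edges are good.

An \emph{absorber} is a union $X\cup Y$ of two independent sets such that no vertex of $G$ has neighbors in both $X$ and $Y$.

A \emph{weak cell} is a vertex set $X\cup Y$ with two specified, possibly empty, \emph{sides} $X$ and $Y$, such that every vertex of $X$ is joined to every vertex of $Y$ by a good walk of length $3$, and any two vertices of the same side are joined by a good walk of length $4$. It is a \emph{cell} if the length $4$ can be replaced by $2$.
\end{defi}

We first show that each vertex lies on only $O(r)$ bad edges. We then cover $G$ by absorbers. Each absorber costs only one new color, and we choose them so that each accounts for at least two disjoint neighborhoods. When $\chi(G)>r$, this count is so tight that $V(G)$ splits into $r+1$ cells, and the edges between these cells form a clique.

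Several ingredients have earlier sources. Wang, Wang and Xu \cite{WWX} also delete the edges on short odd cycles and then take a maximal family of disjoint neighborhoods, and the words good and bad are theirs. They use all odd lengths up to $2k+1$, and their bound on the number of bad edges at a vertex requires $n=\Omega(k^5)$. Lemmas \ref{lem:path} and \ref{lem:bad} give the linear dependence on $k$ that we need. Saving a color between neighboring pieces is an idea from the study of graphs with locally small chromatic number, see Kierstead, Szemer\'edi and Trotter \cite{KST} and Berlov et al.\ \cite{BBK}. Counting neighbors on a shortest odd cycle goes back to \cite{AES}.

We end this section with the notation for Section 3. Let $H$ be the spanning subgraph of $G$ formed by the good edges. \emph{The symbols $N(v)$, $N(S)$, $N^i(v)$ and $B(v,i)$ refer to $H$.} Here $N(S)=\bigcup_{v\in S}N(v)$, the set $N^i(v)$ consists of the ends of the good walks of length exactly $i$ starting at $v$, and $B(v,i)$ is the set of vertices at distance at most $i$ from $v$ in $H$. If $H$ has no isolated vertex, then $B(v,i)=N^{i-1}(v)\cup N^i(v)$ for $i\ge1$. A \emph{packing} is a set $P$ of vertices such that the sets $N(v)$, $v\in P$, are pairwise disjoint. Thus $|V(G)|\ge|P|\delta(H)$. The neighborhood of $v$ in $G$ is $N_G(v)$. Independence and colorings always refer to $G$, and $\chi(S)$ means $\chi(G[S])$.

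\section{Proofs of Theorems \ref{main} and \ref{main2}}

We begin by bounding the number of bad edges at a vertex. We use the Erd\H{o}s--Gallai theorem \cite{EG}: a graph on $t$ vertices with no path of length $2j+1$ has at most $jt$ edges.

\begin{lem}\label{lem:path}
Let $j\ge1$, let $F$ be a graph with at most $n$ vertices, and let $U\subseteq V(F)$ satisfy $|U|(\delta(F)-7j)\ge n$. Then $F$ has a path of length exactly $2j$ with both ends in $U$.
\end{lem}

\begin{pf}{Lemma \ref{lem:path}}
Suppose not. Let $X_0=U$, and let $X_{i+1}$ be the set of vertices outside $X_0\cup\dots\cup X_i$ that have at least two neighbors in $X_i$. Put $x_i=|X_i|$ and $x_{-1}=0$.

For two distinct vertices of $X_{i+1}$ we can choose distinct neighbors in $X_i$. Hence any two distinct vertices of $X_i$ are joined to $U$ by two disjoint paths, each with one vertex in each of $X_i,X_{i-1},\dots,X_0$. It follows that for $0\le i<j$, no path of length $2(j-i)$ in $F[X_i\cup X_{i+1}]$ has both ends in $X_i$. Taking $i=j-1$ gives $x_j=0$. It also follows that neither $F[X_i]$ nor the bipartite graph between $X_i$ and $X_{i+1}$ has a path of length $2j+1$. So these two graphs have at most $jx_i$ and $j(x_i+x_{i+1})$ edges, respectively.

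Fix $0\le i<j$. A vertex of $X_i$ has at most one neighbor in each $X_h$ with $h\le i-2$, since it was not put into $X_{h+1}$. A vertex outside $X_0\cup\dots\cup X_{i+1}$ has at most one neighbor in $X_i$. Summing the degrees over $X_i$, we get
$$\delta(F)x_i\le jx_i+j(x_{i-1}+x_i)+2jx_i+j(x_i+x_{i+1})+n.$$
If $x_i\ge x_{i-1}$ and $x_i\ge x_0$, then $n\le(\delta(F)-7j)x_i$, and the inequality gives $x_{i+1}\ge x_i$. By induction $x_j\ge x_0>0$, a contradiction.
\end{pf}

\begin{lem}\label{lem:bad}
Let $k\ge4$ and $\ell=\min\{11,2k+1\}$. Let $G$ be an $n$-vertex $C_{2k+1}$-free graph, and let $s$ be a positive integer with $s(\delta(G)-7k-9s)\ge n$. Then each vertex lies on at most $35(s-1)$ bad edges, and on at most $15(s-1)$ if $k=4$.
\end{lem}

\begin{pf}{Lemma \ref{lem:bad}}
Fix a vertex $v$. For odd $\lambda$ with $3\le\lambda\le\min\{11,2k-1\}$, let $U_\lambda$ be the set of $u\in N_G(v)$ for which a shortest odd cycle through the edge $vu$ has length $\lambda$. Since $3+5+7=15$ and $15+9+11=35$, it suffices to show that $|U_\lambda|\le\lambda(s-1)$.

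For $u\in U_\lambda$ fix such a cycle $C^u=vp_1\dots p_{\lambda-1}v$ with $p_1=u$. If $i<\lambda-1$ is even, then $p_i\notin N_G(v)$, as otherwise $vp_1\dots p_iv$ is a shorter odd cycle through $vu$. So $C^u$ contains at most $(\lambda-1)/2$ vertices of $U_\lambda\setminus\{u\}$. Form an auxiliary graph on $U_\lambda$ by joining each $u$ to these vertices. Each of its subgraphs has average degree at most $\lambda-1$, so it is $\lambda$-colorable. If $|U_\lambda|>\lambda(s-1)$, we therefore find $U\subseteq U_\lambda$ with $|U|=s$ and $V(C^u)\cap U=\{u\}$ for all $u\in U$.

Let $F$ be obtained from $G$ by deleting $\bigcup_{u\in U}(V(C^u)\setminus\{u\})$, a set of at most $9s+1$ vertices. Put $j=(2k+1-\lambda)/2$. Then $1\le j\le k-1$ and $\delta(F)-7j\ge\delta(G)-7k-9s$. By Lemma \ref{lem:path}, $F$ has a path of length $2j$ between two vertices $u,u'\in U$. In $C^u$, replace the edge $uv$ by this path followed by the edge $u'v$. We obtain a cycle of length $\lambda+2j=2k+1$, a contradiction.
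\end{pf}

The edges of an odd closed walk contain an odd cycle, which is no longer than the walk. This gives the following fact, which we use throughout.

\begin{fact}\label{fact}
The bad edges of a closed walk of odd length at most $\ell$ contain an odd cycle. In particular, the walk has at least three bad edges. If all its steps other than three specified ones are good, then these three form a triangle.
\end{fact}

In the next two lemmas, $G$ is any graph for which $H$ has no isolated vertex. Subsets of absorbers, weak cells and cells are again absorbers, weak cells and cells, respectively. By Fact \ref{fact}, the two sides of a weak cell are disjoint independent sets.

\begin{lem}\label{lem:absorb}
\emph{(i)} If $S$ is an absorber, $c\ge1$ and $\chi(T)\le c$, then $\chi(S\cup T)\le c+1$.

\emph{(ii)} Every ball $B(v,\rho)$ with $1\le\rho\le(\ell-1)/2$ is an absorber, and so is every weak cell.

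\emph{(iii)} If $K$ and $K'$ are disjoint weak cells, then no side of $K$ sends edges of $G$ to both sides of $K'$.

\emph{(iv)} The union of any $m\ge2$ weak cells is $m$-colorable.
\end{lem}

\begin{pf}{Lemma \ref{lem:absorb}}
(i) Let $S=X\cup Y$ as in the definition. Let $I$ be one color class of $T$, and let $I'$ consist of the vertices of $I$ with no neighbor in $X$. Then $X\cup I'$ and $Y\cup(I\setminus I')$ are independent. Together with the other $c-1$ classes they cover $S\cup T$.

(ii) Take $X=N^{\rho-1}(v)$ and $Y=N^\rho(v)$. An edge inside $X$ or $Y$, or a vertex with neighbors in both, gives an odd closed walk of length at most $2\rho+1$ with at most two bad edges. This contradicts Fact \ref{fact}. A weak cell is contained in $B(w,4)$ for each of its vertices $w$.

(iii) Two such edges, a good walk of length $4$ and a good walk of length $3$ would form a closed walk of length $9$ with at most two bad edges.

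(iv) We may assume that the weak cells are disjoint. By (iii), applied in both directions, the sides of the first two can be named $X,Y$ and $X',Y'$ so that $X\cup X'$ and $Y\cup Y'$ are independent. Now add the others one at a time, using (i) and (ii).
\end{pf}

The next lemma produces the clique of the extremal graph.

\begin{lem}\label{lem:clique}
Let $V_1,\dots,V_m$ be disjoint cells, where $m\ge4$, and suppose that no four of them have a $3$-colorable union. Then there are vertices $u_i\in V_i$ such that the edges of $G$ between distinct cells are exactly the edges $u_iu_j$ with $i\ne j$.
\end{lem}

\begin{pf}{Lemma \ref{lem:clique}}
Let $X_i,Y_i$ be the sides of $V_i$. Consider any four cells, say $V_1,\dots,V_4$. Call an edge between two of them \emph{straight} if it joins two $X$-sides or two $Y$-sides. By Lemma \ref{lem:absorb}(iii), the edges between two given cells are all straight or all non-straight. Name the sides so that the edges from $V_1$ to $V_2,V_3,V_4$ are straight. If there is a non-straight edge between $V_i$ and $V_j$, then $X_1\cup Y_i\cup Y_j$ and $Y_1\cup X_i\cup X_j$ are independent. The union of the four cells is then $3$-colorable by Lemma \ref{lem:absorb}(i) and (ii). So all edges between the four cells are straight.

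Suppose that some two $X$-sides have no edge between them, and that the same holds for two $Y$-sides $Y_a,Y_b$. By symmetry, we may assume that the former are $X_1,X_2$ and that $\{a,b\}$ is $\{1,2\}$, $\{1,3\}$ or $\{3,4\}$. Color $(X_1,X_2,X_3,X_4)$ with $(1,1,2,3)$, and color $(Y_1,Y_2,Y_3,Y_4)$ with
$$(2,2,3,1),\qquad(3,2,3,1)\qquad\text{or}\qquad(2,3,1,1),$$
respectively. This is a proper $3$-coloring, a contradiction. So we may assume that every two of $X_1,\dots,X_4$ are joined by an edge. For any three of these sides, take an edge between each pair and link the three edges by good walks of length $2$. We get a closed walk of length $9$, so the three edges form a triangle by Fact \ref{fact}. Thus \emph{any three of the $m$ cells contain a triangle with one vertex in each}.

Let $v_1v_2v_3$ be such a triangle, say with $v_i\in V_i$, and let $w_1w_2$ be any edge with $w_1\in V_1$ and $w_2\in V_2$. For $i=1,2$ there is a good walk of length $2$ or $3$ between $v_i$ and $w_i$. The two lengths are equal, since otherwise these walks form, with $w_1w_2$ and $v_1v_2$, a closed walk of length $7$ with at most two bad edges. Hence they form, with $w_1w_2$, $v_2v_3$ and $v_3v_1$, a closed walk of length $7$ or $9$. By Fact \ref{fact} these three edges form a triangle, so $w_1w_2=v_1v_2$.

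Therefore any two cells are joined by exactly one edge, and the three edges among any three cells form a triangle. So all edges from $V_i$ to the other cells have the same end $u_i\in V_i$.
\end{pf}

We next deal with graphs that have no short odd cycle.

\begin{lem}\label{lem:girth}
Let $r\ge2$, and let $G$ be an $n$-vertex graph with $\chi(G)>r$ and with no odd cycle of length at most $9$. Then $n\ge(3r-\frac12)\delta(G)$.
\end{lem}

\begin{pf}{Lemma \ref{lem:girth}}
We may assume that $\delta=\delta(G)\ge1$. Take $\ell=9$, so that $H=G$.

\begin{claim}\label{cl:nbhd}
If $c\ge2$ and $\chi(S)\ge c$, then $|N(S)|\ge(3c-4)\delta$.
\end{claim}

\begin{pf}{Claim \ref{cl:nbhd}}
We use induction on $c$. For $c=2$, the ends of an edge in $S$ have disjoint neighborhoods. Let $c\ge3$. We may assume that $G[S]$ is connected. Fix $z\in S$. The absorber $B(z,4)$ is $2$-colorable, so it does not contain $S$. Hence $G[S]$ has an edge $xy$ such that $x$ and $y$ are at distance $3$ and $4$ from $z$ in $G$, respectively. Let $v$ be the neighbor of $x$ on a shortest path from $x$ to $z$. Then $\{x,y,z\}$ is a packing inside $B(v,2)$, so $|N(S)\cap B(v,3)|\ge3\delta$. Let $S'=S\setminus B(v,4)$. Then $N(S')$ is disjoint from $B(v,3)$, and $\chi(S')\ge c-1$ by Lemma \ref{lem:absorb}. Thus $|N(S)|\ge3\delta+(3c-7)\delta$.
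\end{pf}

Let $v_1\dots v_gv_1$ be a shortest odd cycle, with indices modulo $g\ge11$. If a vertex $w$ has two neighbors on this cycle, then the even arc between them has length $2$, for otherwise $w$ and the odd arc give a shorter odd closed walk. So $w$ has at most two neighbors on the cycle. Put $W_i=N(\{v_{i-2},\dots,v_{i+2}\})\subseteq B(v_i,3)$. A vertex with one neighbor on the cycle lies in five of the sets $W_i$, and a vertex with two lies in seven. Hence
$$\sum_{i=1}^g|W_i|\ge\frac72\sum_{i=1}^g|N(v_i)|\ge\frac72g\delta,$$
and some vertex $v$ has $|B(v,3)|\ge\frac72\delta$. The set $S=V(G)\setminus B(v,4)$ has $\chi(S)\ge r$ by Lemma \ref{lem:absorb}, and $N(S)$ is disjoint from $B(v,3)$. Claim \ref{cl:nbhd} gives $n\ge\frac72\delta+(3r-4)\delta$.
\end{pf}

We can now prove the main structural lemma.

\begin{lem}\label{lem:structure}
Let $r\ge3$, and let $G$ be an $n$-vertex graph with $\chi(G)>r$. Suppose that $\ell=11$, or that $\ell=9$ and $G$ is $C_9$-free. If $n<(2r+\frac52)\delta(H)$, then $G\in\mathcal G_{r+1}$.
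\end{lem}

\begin{pf}{Lemma \ref{lem:structure}}
Put $h=\delta(H)$. Since $3r-\frac12\ge2r+\frac52$, Lemma \ref{lem:girth} gives an odd cycle $C$ of length at most $9$. By our assumption on $\ell$, its length is at most $\ell-2$. Let $z_0z_1$ be an edge of $C$.

The distance between $z_0$ and $z_1$ in $H$ is at least $5$. Indeed, a good path of length $2$ or $4$ between them can be closed by the edge $z_0z_1$, and one of length $1$ or $3$ can be closed by the path $C-z_0z_1$. In each case we get an odd closed walk of length at most $\ell$ whose bad edges lie on a path, contrary to Fact \ref{fact}.

The sets $N^4(z_0)\cup N^3(z_1)$ and $N^3(z_0)\cup N^4(z_1)$ are independent, because an edge inside either of them gives an odd closed walk of length at most $9$ with at most two bad edges. So $B(z_0,4)\cup B(z_1,4)$ is $2$-colorable. Extend $\{z_0,z_1\}$ to a maximal set $\{z_0,\dots,z_m\}$ of vertices at pairwise distance at least $5$ in $H$. The balls $B(z_i,4)$ cover $V(G)$, so $\chi(G)\le m+1$ by Lemma \ref{lem:absorb}. Hence $m\ge r$.

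For $0\le i\le r$ put
$$A_i=N(z_i),\qquad X_i=N^2(z_i),\qquad Y_i=\bigcap_{y\in A_i}N^2(y),\qquad V_i=X_i\cup Y_i.$$
The $2r+2$ sets $A_i,X_i$ are pairwise disjoint, and each has at least $h$ vertices. Also $A_i\subseteq Y_i$. Each vertex of $X_i$ has a neighbor in $A_i$ in the graph $H$, so it is joined to each vertex of $Y_i$ by a good walk of length $3$. Two vertices of $X_i$ are joined by a good walk of length $4$ through $z_i$, and two vertices of $Y_i$ by one through any $y\in A_i$. Thus $V_i$ is a weak cell with sides $X_i$ and $Y_i$.

If $w\notin V_j$, then $N(w)$ is disjoint from $A_j$, and it is disjoint from $N(y)\subseteq X_j$ for some $y\in A_j$. Therefore
\begin{equation}\label{eq:miss}
|(A_j\cup X_j)\setminus N(w)|\ge2h\qquad\text{for all } w\notin V_j.
\end{equation}

\begin{claim}\label{cl:partition}
The sets $V_0,\dots,V_r$ partition $V(G)$, and each of them is a cell.
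\end{claim}

\begin{pf}{Claim \ref{cl:partition}}
If $w$ lies in no $V_j$, then \eqref{eq:miss} gives $n\ge(2r+2)h+|N(w)|\ge(2r+3)h$, a contradiction. If $w\in V_i\cap V_j$ with $i\ne j$, then $V_i\cup V_j$ lies in the absorber $B(w,4)$. The union of the other $r-1\ge2$ weak cells is $(r-1)$-colorable, so $\chi(G)\le r$ by Lemma \ref{lem:absorb}, again a contradiction. So we have a partition.

Fix a side of $V_i$. It contains one of the sets $A_i,X_i$. Call this set $S$, and let $T$ consist of $h$ vertices of the other one. Let $w$ be a vertex of the fixed side. This side is independent, so $N(w)\cap S=\emptyset$. Applying \eqref{eq:miss} to the $r$ indices $j\ne i$, we get
$$|N(w)\cup T|\le n-2rh-|S|\le n-(2r+1)h<\tfrac32h.$$
Hence $|N(w)\cap T|>h/2$. It follows that any two vertices of this side have a common neighbor in $H$, so $V_i$ is a cell.
\end{pf}

If four of these cells had a $3$-colorable union, then adding the other $r-3$ by Lemma \ref{lem:absorb} would give $\chi(G)\le r$. So Lemma \ref{lem:clique} applies. Since each $G[V_i]$ is bipartite, $G\in\mathcal G_{r+1}$.
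\end{pf}

Lemmas \ref{lem:bad} and \ref{lem:structure} already yield the conclusion of Theorem \ref{main} when $n$ is at least a constant times $kr+r^3$. The cubic term appears because $O(r)$ vertices are lost from each of $2r+2$ neighborhoods. The next two lemmas remove it for $k\ge5$. The first says that nothing is lost near a clique.

\begin{lem}\label{lem:count}
Let $\ell=11$, $D\ge1$ and $d>3D$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge d$ and $\delta(H)\ge d-D$. If $G$ has a clique on $m\ge3$ vertices, then every packing $P$ satisfies
$$n\ge2md+(|P|-2m)(d-3D).$$
\end{lem}

\begin{pf}{Lemma \ref{lem:count}}
Let $Q=\{u_1,\dots,u_m\}$ be the clique. Its edges are bad, so $N(u_i)\cap Q=\emptyset$. A path of length between $2$ and $10$ that meets $Q$ exactly in its two ends can be closed to an odd cycle of length at most $11$ by one or two edges of $Q$. So such a path has no good edge.

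Let $\Gamma_i^t$ consist of $u_i$ and the vertices at distance at most $t$ from $N(u_i)$ in $G-Q$. By the previous paragraph, $\Gamma_1^3,\dots,\Gamma_m^3$ are pairwise disjoint, and no vertex of $\Gamma_i^3\setminus\{u_i\}$ is adjacent in $G$ to a vertex of $Q\setminus\{u_i\}$. Hence $N_G(x)\subseteq\Gamma_i^{t+1}$ whenever $t\le2$ and $x\in\Gamma_i^t\setminus\{u_i\}$.

Since $\delta(H)\ge2$, we can choose a good path $u_iy_iz_i$. Put $W_i=N_G(y_i)\cup N_G(z_i)$. The good edge $y_iz_i$ lies in no triangle, so $|W_i|\ge2d$. Moreover $W_i\subseteq\Gamma_i^2$ and $N(W_i)\subseteq\Gamma_i^3$. Thus $N(x)\cap W_i=\emptyset$ for all $x\notin\Gamma_i^3$.

Let $P_i=P\cap\Gamma_i^3$ for $1\le i\le m$, and let $P_0$ be the rest of $P$. The sets $N(P_0)$ and $W_i\cup N(P_i)$, $1\le i\le m$, are pairwise disjoint. So
$$n\ge|P_0|(d-D)+\sum_{i=1}^m\max\{2d,\,|P_i|(d-D)\}.$$
The number $2d+(|P_i|-2)(d-3D)$ is at most $2d$ if $|P_i|\le2$, and at most $|P_i|(d-D)$ if $|P_i|\ge3$. Summing over $i$ proves the lemma.
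\end{pf}

\begin{lem}\label{lem:linear}
Let $\ell=11$, $r\ge4$, $D\ge1$ and $d>12D$. Let $G$ be a graph on $n\le(2r+2)d$ vertices with $\delta(G)\ge d$ and $\delta(H)\ge d-D$. If $\chi(G)>r$, then $G\in\mathcal G_{r+1}$.
\end{lem}

\begin{pf}{Lemma \ref{lem:linear}}
Start with $R=V(G)$. As long as there is a vertex $v\in V(G)$ such that $R\cap B(v,2)$ contains a packing of size three, record $v$ and this packing, and delete $B(v,4)$ from $R$. Let $v_1,\dots,v_a$ be the recorded vertices, and from now on let $R$ be the final set. Then
\begin{equation}\label{eq:notriple}
\text{no set } R\cap B(v,2) \text{ with } v\in V(G) \text{ contains a packing of size three.}
\end{equation}
Choose a maximal family of disjoint good edges $x_1y_1,\dots,x_by_b$ inside $R$ whose $2b$ ends form a packing. A vertex outside $B(v_i,4)$ is at distance at least $3$ in $H$ from $B(v_i,2)$. So the $a$ recorded triples and these $2b$ ends together form a packing $P$, with $|P|=3a+2b$.

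Let $R^*=V(G)\setminus\bigcup_{i=1}^aB(v_i,5)$, and note that $R^*\cup N(R^*)\subseteq R$.

\begin{claim}\label{cl:cells}
The set $R^*$ is a union of $b$ disjoint, possibly empty, cells.
\end{claim}

\begin{pf}{Claim \ref{cl:cells}}
Let $xy$ be a good edge inside $R$. By Fact \ref{fact}, $N(w)\cap N(y)=\emptyset$ for every $w\in N^3(y)$, and in particular for every $w\in N^2(x)$, including $w=x$. We deduce two properties.

(a) \emph{Any two vertices $w,w'\in R\cap N^2(x)$ have a common neighbor in $H$.} Otherwise $\{w,w',y\}$ is a packing in $R\cap B(x,2)$, contrary to \eqref{eq:notriple}.

(b) $R\cap N^3(y)\subseteq N^2(x)$. Indeed, let $yvv'w$ be a good walk with $w\in R\setminus N^2(x)$. Then $\{x,y,w\}$ is a packing in $R\cap B(v,2)$, contrary to \eqref{eq:notriple}.

Put $X_i=R^*\cap N^2(x_i)$ and $Y_i=R^*\cap N^2(y_i)$. By (a), two vertices of $X_i$, or of $Y_i$, are joined by a good walk of length $2$. Let $u\in X_i$ and $w\in Y_i$, and take $u'\in N(u)$. Then $u'\in R\cap N^3(x_i)$, so $u'\in N^2(y_i)$ by (b). By (a), $u'$ and $w$ have a common neighbor in $H$, which gives a good walk of length $3$ from $u$ to $w$. So $X_i\cup Y_i$ is a cell.

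Now let $u\in R^*$ and $u'\in N(u)$. The good edge $uu'$ lies inside $R$. By maximality, $u$ or $u'$ belongs to $N^2(x_i)\cup N^2(y_i)$ for some $i$. If $u'$ does, then so does $u$, by (b). Hence the $b$ cells cover $R^*$, and we make them disjoint by passing to subsets.
\end{pf}

Since $\ell=11$, the balls $B(v_i,5)$ are absorbers. So $V(G)$ is covered by $a$ absorbers and $b$ disjoint cells.

\textbf{Case (i).} $b\le1$.

Lemma \ref{lem:absorb} gives $\chi(G)\le a+b+1$. Hence $a+b\ge r$ and $|P|\ge3r-1$. As $r\ge4$,
$$n\ge(3r-1)(d-D)>\tfrac{11}{12}(3r-1)d>(2r+2)d,$$
a contradiction.

\textbf{Case (ii).} $b\ge2$.

Take a maximal collection of disjoint groups of four cells such that each group has a $3$-colorable union. Let $t$ be the number of groups, and let $m=b-4t$ be the number of remaining cells. If $t\ge1$, we color the groups with $3t$ colors. If $t=0$, we color the $m\ge2$ cells with $m$ colors. In both cases every further absorber costs one color, so
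$$r+1\le\chi(G)\le m+a+3t.$$
Put $p=|P|-2m=3a+8t$. We claim that $n\ge2md+p(d-3D)$. If $m\ge4$, then Lemma \ref{lem:clique}, applied to the remaining cells, gives a clique on $m$ vertices, and we use Lemma \ref{lem:count}. If $m\le3$, then $a+3t>0$, so $p\ge3\ge m$ and $n\ge(2m+p)(d-D)\ge2md+p(d-3D)$.

Since $p\ge\frac83(a+3t)$ and $d-3D>\frac34d$, we obtain
$$(2r+2)d\ge n\ge2md+p(d-3D)\ge2d(m+a+3t)\ge(2r+2)d,$$
where the third inequality is strict unless $a=t=0$. Hence $a=t=0$ and $m=r+1$. So $V(G)=R^*$ is a disjoint union of $r+1$ cells, no four of which have a $3$-colorable union. By Lemma \ref{lem:clique}, $G\in\mathcal G_{r+1}$.
\end{pf}

It remains to put the lemmas together. In both proofs below, $\ell=\min\{11,2k+1\}$.

\medskip

\begin{pf}{Theorem \ref{main2}}
Let $s=4r+4$. We have
$$\delta(G)-\frac ns\ge\frac n{5(r+1)}+140(r+1)\ge10k+140(r+1)\ge7k+9s.$$
By Lemma \ref{lem:bad}, each vertex lies on fewer than $140(r+1)$ bad edges. Hence $\delta(H)>\frac{2n}{4r+5}$, that is, $n<(2r+\frac52)\delta(H)$. The theorem follows from Lemma \ref{lem:structure}.
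\end{pf}

\begin{pf}{Theorem \ref{main}}
Assume that $\chi(G)>r$, and put $d=\frac n{2r+2}\ge25k+2500r$. For $s=3r+3$ we have $\delta(G)-\frac ns\ge\frac d3\ge7k+9s$. By Lemma \ref{lem:bad}, $\delta(H)\ge d-D$, where $D=15(3r+2)$ if $k=4$ and $D=35(3r+2)$ if $k\ge5$. We first show that $G\in\mathcal G_{r+1}$.

\textbf{Case (i).} $k=4$ or $r=3$.

If $k=4$, then $d\ge180(r+1)^2>15(4r+5)(3r+2)=(4r+5)D$. If $r=3$, then $d>7500>17\cdot385\ge(4r+5)D$. The inequality $d>(4r+5)D$ is equivalent to $(2r+2)d<(2r+\frac52)(d-D)$, so Lemma \ref{lem:structure} applies.

\textbf{Case (ii).} $k\ge5$ and $r\ge4$.

Here $\ell=11$ and $d>2500r>1260r+840=12D$, so Lemma \ref{lem:linear} applies.

\smallskip
Thus $G$ consists of $r+1$ disjoint bipartite graphs, with parts $X_i$ and $Y_i$, and a clique on vertices $u_i\in X_i$. Since $d>r$, each $Y_i$ is nonempty. A vertex of $Y_i$ has all its neighbors in $X_i$, so $|X_i|\ge d\ge2$. A vertex of $X_i\setminus\{u_i\}$ has all its neighbors in $Y_i$, so $|Y_i|\ge d$. As $n=(2r+2)d$, all these sets have exactly $d$ vertices, and every vertex of $Y_i$ is adjacent to all of $X_i$. Therefore $G=G_{r+1}$.
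\end{pf}

\section{Remarks}

Theorem \ref{main} does not extend to the pentagon for any $r$. To show this we attach dense bipartite graphs to a Borsuk graph. Constructions of this type descend from one of Hajnal (see \cite{ES}), and a version with several bipartite pieces was used for homomorphism thresholds by Bourneuf, Steiner, Thomass\'e and Wigderson \cite{BSTW}.

\begin{prop}\label{prop:C5}
$\delta_\chi(C_5,r)\ge\frac1{2r}$ for every $r\ge2$.
\end{prop}

\begin{pf}{Proposition \ref{prop:C5}}
Let $\varepsilon=\frac1{3\sqrt r}$, and join two unit vectors $x,y\in\mathbb R^r$ if $\|x+y\|<\varepsilon$. By the Borsuk--Ulam theorem this graph is not $r$-colorable, so by the de Bruijn--Erd\H{o}s compactness theorem it has a finite subgraph $F$ with $\chi(F)>r$. Add disjoint complete bipartite graphs $J_1,\dots,J_r$, where $J_i$ has parts $A_i^+$ and $A_i^-$ of size $t$. For each $x\in V(F)$ choose an index $i=i(x)$ with $|x_i|\ge3\varepsilon$, and join $x$ to all of $A_i^\sigma$, where $\sigma$ is the sign of $x_i$. The resulting graph has $2rt+|V(F)|$ vertices, minimum degree at least $t$, and chromatic number greater than $r$. As $t$ is arbitrary, it suffices to show that it is $C_5$-free.

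Suppose that $C$ is a $5$-cycle. Distinct graphs $J_i$ are at distance at least $3$, so $C$ meets at most one of them. Let $i$ be the index of that one. If there is none, let $i=i(x)$ for some $x\in V(C)$. In either case, each $y\in V(C)\cap V(F)$ is within distance $2$ in $F$ of a vertex $x$ with $i(x)=i$, so $|y_i|\ge\varepsilon$. Hence the ends of each edge of $C$ in $F$ have $i$th coordinates of opposite signs. Color each $y\in V(C)\cap V(F)$ by the sign of $y_i$, and color $A_i^\sigma$ by $-\sigma$. This is a proper $2$-coloring of $C$, which is impossible.
\end{pf}

Together with \eqref{eq:old}, this shows that $\delta_\chi(C_5,r)$ has order $1/r$. For each fixed $k\ge7$ the profile decays faster. This follows by combining the breadth-first search argument of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} with standard ball growing (compare \cite{KST,LS}).

\begin{prop}\label{prop:large}
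Let $k\ge2$ and $p=\lfloor\frac{k+3}5\rfloor$. Every $n$-vertex $C_{2k+1}$-free graph $G$ with $\delta(G)\ge1$ satisfies $\chi(G)\le4kp\,(n/\delta(G))^{1/p}$. Hence $\delta_\chi(C_{2k+1},r)\le(4kp/r)^p$.
\end{prop}

\begin{pf}{Proposition \ref{prop:large}}
We first show that each ball of radius $k$ in $G$ is $4k$-colorable. Take a breadth-first search tree from its center, and order each level by a depth-first traversal of this tree. For $x,y$ in the same level, let $2h(x,y)$ be their distance in the tree. If $x_1<\dots<x_t$ lie in one level, then $h(x_1,x_t)=\max_jh(x_j,x_{j+1})$. Suppose that one of the levels $1,\dots,k$ contains an increasing path of length $2k-1$, and let $h\in[1,k]$ be the largest value of $h(x,y)$ on its edges. Take a subpath of length $2k+1-2h$ containing an edge with this value. Together with the tree path between its ends, it forms a $C_{2k+1}$, a contradiction. So coloring each vertex by the length of a longest increasing path ending at it colors each level properly with at most $2k-1$ colors. We use one set of colors on the even levels and another on the odd levels.

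Let $Z$ be a maximal set of vertices at pairwise distance at least $3$ in $G$. Then $|Z|\le n/\delta(G)$, and $V(G)$ has a partition into sets $V_z$, $z\in Z$, with each vertex of $V_z$ within distance $2$ of $z$. Define a graph $Q$ on $Z$ by joining $z\ne z'$ if $G$ has an edge between $V_z$ and $V_{z'}$. Adjacent vertices of $Q$ are within distance $5$ in $G$.

Given a nonempty $S\subseteq Z$, put $\lambda=|S|^{1/p}$ and $R=S$. Pick $z\in R$, and let $L_i$ be the ball of radius $i$ around $z$ in $Q[R]$. As $|L_p|\le\lambda^p$, some $0\le i\le p-1$ has $|L_{i+1}|\le\lambda|L_i|$. Keep $L_i$, delete $L_{i+1}$ from $R$, and repeat until $R$ is empty. The kept sets contain at least $|S|/\lambda$ vertices, and $Q$ has no edge between two of them. Each corresponds to a subset of a ball of radius $5(p-1)+2\le k$ in $G$. So $4k$ colors suffice for all the sets $V_z$ with $z$ kept. The set $S'$ of the other vertices of $S$ satisfies
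$$|S'|^{1/p}\le\lambda(1-1/\lambda)^{1/p}\le|S|^{1/p}-1/p.$$
Starting from $S=Z$, we therefore color all of $G$ in at most $p|Z|^{1/p}$ rounds, with $4k$ new colors in each.
\end{pf}

With the lower bound in \eqref{eq:old}, this gives $\delta_\chi(C_{2k+1},r)=r^{-\Theta(k)}$ when $r$ is large in terms of $k$. For $r\ge2k$ we have obtained only bounds, and the exact values remain open. The other case left open is the heptagon.

\begin{ques}
Is $\delta_\chi(C_7,r)\le\frac1{2r+2}$ for every $r\ge3$? In particular, is $\delta_\chi(C_7,r)=\frac1{2r+2}$ for $r\in\{3,4,5\}$?
\end{ques}

\end{document}
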